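# Round compression for matching from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czumaj, Łącki, Mądry, Mitrović, Onak and Sankowski showed that a constant-factor approximate maximum matching can be found in $O((\log\log n)^2+\max\{\log(n/S),0\})$ rounds of massively parallel computation with $S=n^{\Omega(1)}$ words per machine. We give a short proof for the whole range of $S$, with $\log\log n$ in place of $(\log\log n)^2$. The algorithm samples vertices at doubling rates and deletes their neighbours. It never computes or estimates a degree. One elementary inequality yields both the approximation ratio and the memory bound, and the only tail bound used is Markov's inequality.

## 1. Introduction

In the massively parallel computation (MPC) model, the edges of a simple graph $G=(V,E)$ with $V=\{1,\dots,n\}$ are distributed among machines. Each machine has $O(S)$ words of $O(\log n)$ bits. In a round, each machine computes locally and then sends and receives $O(S)$ words. We write $\nu$ for the size of a maximum matching of $G$, and $\log$ for $\log_2$.

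**Theorem.** *Let $S=n^{\Omega(1)}$. There is an MPC algorithm that uses $O(S)$ words per machine, $O(n+|E|)$ words in total and*
$$O\big(\log\log n+\max\{\log(n/S),0\}\big)$$
*rounds, and outputs a matching of expected size at least $\nu/144$. For every $\varepsilon\in(0,\frac12)$, running it $O(\log(1/\varepsilon))$ times gives a $(2+\varepsilon)$-approximate maximum matching with probability at least $0.99$.*

This implies the main theorem of Czumaj et al. [1, Theorem 1.1] and their Corollary 1.2.

### Previous results and proofs

The original proof [1] simulates a degree-peeling algorithm on a random partition of the vertices. It must show that the surviving vertices stay independently and almost uniformly distributed.

Three later works reached $O(\log\log n)$ rounds with near-linear memory:

- Assadi, Bateni, Bernstein, Mirrokni and Stein [2] use edge-degree-constrained subgraphs.
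- Ghaffari, Gouleakis, Konrad, Mitrović and Rubinfeld [3] use random thresholds and bound the drift between a process and its approximate simulation.
- Behnezhad, Hajiaghayi and Harris [4] obtain a *maximal* matching, through a concentration argument for random greedy matching.

For $S=n^\delta$ with constant $\delta>0$, Ghaffari and Uitto [5] and Onak [6] obtain $\widetilde O(\sqrt{\log n})$ rounds. For small $S$ this is faster than both [1] and our theorem.

The simplest previous route that I know uses the random greedy maximal independent set. Inspired by Veldt [7], Assadi, Behnezhad, Konrad, Naidu and Sundaresan [8] extract an approximate matching from that process. They remark that this gives $O(\log\log n)$ MPC rounds even with $n/\operatorname{polylog} n$ memory. In 2026, McGregor [9] simplified their algorithm and its approximation analysis.

### What is new

The contribution is the algorithm and its proof. I do not claim the round bound as new. The table compares our proof with what is needed to derive the theorem from [8, 9].

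| Task | Via greedy independent set [8, 9] | Here |
|---|---|---|
| Approximation | In [9]: orient edges by current degree, subsample, bound two kinds of conflict, and extract disjoint paths | A second moment, from inequality (1) |
| Memory bound | A separate high-probability lemma on residual degrees [10] | A first moment, also from (1) |
| $S\ll n$ | Batching stalls at degrees of about $n/S$, so another method must finish | The same process continues one step at a time |
| Output | A further matching computation on the sampled edges | Keep each marked edge that comes first at both ends |

Our constant is worse: $72$ for the underlying process, against $27$ in [9].

Several ideas are borrowed. Deleting the neighbours of random vertices comes from [7, 8]. Comparing the rate at which edges are sampled at a vertex with the chance that it is deleted is the idea behind [8, 9]. Sampling at geometrically increasing rates is used for set cover and matching by Dhulipala, Dinitz, Łącki and Mitrović [11]. Running many steps on a collected vertex sample follows [10, 3]. The rounding step is standard (compare [3]), and the final repetition is as in [1].

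The only external results used in the proof are MPC sorting and prefix sums, stated in Section 4.

## 2. The algorithm

By adding isolated vertices, assume that $n=2^T$ with $T\ge1$. Put $p_t=2^t/n$ for $t=0,\dots,T$.

> 1. **Sample.** For each $t$ and each $v\in V$, independently put $v$ in the set $F_t$ with probability $p_t$.
> 2. **Delete.** Let $G_0=G$. In step $t=0,\dots,T$, obtain $G_{t+1}$ from $G_t$ by deleting every vertex that is adjacent in $G_t$ to a member of $F_t$.
> 3. **Match.** Give each edge $e$ the weight $x_e=\sum_{t\le T:\ e\in G_t}p_t$, which is less than $2$. Mark each edge $e$ independently with probability $x_e/18$. Let $M$ consist of the marked edges that are the lexicographically first marked edge at both of their endpoints.

The deletions within a step are simultaneous, so two adjacent members of $F_t$ delete each other. A member of $F_t$ that was deleted in an earlier step has no effect.

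Clearly $M$ is a matching. Let $C$ be the set of deleted vertices. Since $F_T=V$, no edge survives the last step. Thus $C$ is a vertex cover, and $|C|\ge\nu$.

## 3. Analysis

Define the *load* of $v$ in step $t$ by
$$\lambda_t(v)=p_t\deg_{G_t}(v)\qquad(0\le t\le T),$$
where deleted vertices have degree $0$. When $v$ is fixed we omit it, and we write $\lambda_{>t}=\lambda_{t+1}+\dots+\lambda_T$. Degrees are less than $n$ and never increase, so
$$\lambda_0\le1\qquad\text{and}\qquad\lambda_{t+1}\le2\lambda_t .$$
Let $\mathbb E_t$ and $\Pr_t$ denote conditioning on $F_0,\dots,F_{t-1}$. These sets determine $G_t$, and hence $\lambda_t$.

**Lemma 1 (the expected future load is small).** *For every vertex $v$ and every $t$, we have $\mathbb E_t[\lambda_{>t}]\le2$.*

*Proof.* Let $t\le r<T$ and $d=\deg_{G_r}(v)$. The load $\lambda_{r+1}$ is at most $2p_rd$, and it is zero unless $F_r$ misses all $d$ neighbours of $v$. Therefore
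$$\mathbb E_r[\lambda_{r+1}]\ \le\ 2\,d\,p_r(1-p_r)^d\ \le\ 2\Pr\nolimits_r[v\text{ is deleted in step }r].\tag{1}$$
The second inequality holds because $d\,p_r(1-p_r)^d$ is at most the probability that $F_r$ contains exactly one of the $d$ neighbours. Apply $\mathbb E_t$ to (1) and sum over $r$. Since $v$ is deleted at most once, the right-hand sides sum to at most $2$. ∎

**Lemma 2 (the matching is large).** $\mathbb E|M|\ge\mathbb E|C|/72\ge\nu/72$.

*Proof.* Fix $v$ and let $y_v=\sum_{e\ni v}x_e=\sum_t\lambda_t$. By the union bound, $\Pr_t[v\text{ is deleted in step }t]\le\lambda_t$. Hence
$$\Pr[v\in C]\le\mathbb E[y_v].\tag{2}$$
Since $\lambda_0^2\le\lambda_0\le y_v$ and $\lambda_{t+1}^2\le2\lambda_t\lambda_{t+1}\le2\lambda_t\lambda_{>t}$, we have
$$y_v^2=\sum_t\lambda_t^2+2\sum_t\lambda_t\lambda_{>t}\ \le\ y_v+4\sum_t\lambda_t\lambda_{>t}.$$
Lemma 1 gives $\mathbb E[\lambda_t\lambda_{>t}]\le2\,\mathbb E[\lambda_t]$, so
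$$\mathbb E[y_v^2]\le9\,\mathbb E[y_v].\tag{3}$$

Every marked edge outside $M$ is the later edge in some pair of marked edges that share a vertex. So $|M|$ is at least the number of marked edges minus the number of such pairs. Given the weights, the expected number of marked edges is $\frac12\sum_v y_v/18$. The expected number of pairs at $v$ is at most $\frac12(y_v/18)^2$. By (3) and then (2),
$$\mathbb E|M|\ \ge\ \sum_v\left(\frac{\mathbb E[y_v]}{36}-\frac{\mathbb E[y_v^2]}{648}\right)\ \ge\ \sum_v\frac{\mathbb E[y_v]}{72}\ \ge\ \frac{\mathbb E|C|}{72}.\qquad∎$$

For integers $0\le a<b\le T+1$, the *block* $[a,b)$ consists of steps $a,\dots,b-1$. Let $H_{a,b}$ be the subgraph of $G_a$ induced by those of its vertices that lie in $F_a\cup\dots\cup F_{b-1}$.

**Lemma 3 (the sample is sparse).** $\mathbb E|E(H_{a,b})|\le2^{2b-a}$.

*Proof.* Every vertex has $\mathbb E[\lambda_a]\le2$, by Lemma 1 if $a>0$ and by $\lambda_0\le1$ otherwise. So the expected number of edges of $G_a$ is at most $n/p_a$. Each vertex lies in $F_a\cup\dots\cup F_{b-1}$ with probability at most $p_a+\dots+p_{b-1}<2^b/n$, independently of the other vertices and of $G_a$. Hence
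$$\mathbb E|E(H_{a,b})|\le\frac n{p_a}\left(\frac{2^b}n\right)^2=2^{2b-a}.\qquad∎$$

## 4. Running the algorithm in MPC

Assume $S\le n$, since extra memory can be left unused. We use the following standard fact [12, 13].

> Given $N\ge S$ records of $O(1)$ words each, one can sort them, and compute their prefix sums under an associative operation, in $O(\log N/\log S)$ rounds with $O(S)$ words per machine and $O(N)$ words in total.

Here $N=O(n+|E|)$ and $S=n^{\Omega(1)}$, so these operations take $O(1)$ rounds. Keep one record per vertex and one per vertex–edge incidence. By sorting these records by vertex and taking prefix sums, each of the following takes $O(1)$ rounds:

- Every edge learns $O(1)$ words from each of its endpoints.
- Every vertex learns the minimum of values offered by its edges.
- A selected set of edges is counted. If there are at most $S$, they are sent to one machine, which returns $O(1)$ words to each.

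Each vertex draws its memberships in $F_0,\dots,F_T$ and passes them to its edges. These $T+1$ bits fit in $O(1)$ words.

We say that a block has been *executed* when every vertex deleted in it knows its deletion step. The weight $x_e$ depends only on the first step in which an endpoint of $e$ is deleted. So once all steps have been executed, the operations above carry out **Match** in $O(1)$ rounds.

**Lemma 4 (round compression).** *Suppose all steps before $a$ have been executed. If $b=a+1$, or if $H_{a,b}$ has at most $S$ edges, then the block $[a,b)$ can be executed in $O(1)$ rounds.*

*Proof.* For a vertex $u$ of $G_a$, let $f(u)$ be the first $t\in[a,b)$ with $u\in F_t\cap V(G_t)$, or $\infty$ if there is none. A vertex $v$ of $G_a$ is deleted in step
$$\min\{f(u):uv\in E(G_a)\}$$
if this is finite, and otherwise survives the block. So it suffices for every $u$ to learn $f(u)$. If $b=a+1$, or if $u$ is not a vertex of $H_{a,b}$, then $u$ already knows it.

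For the remaining case, send the edges of $H_{a,b}$, with their endpoints' membership bits, to one machine. That machine runs steps $a,\dots,b-1$ on $H_{a,b}$. Only vertices of $H_{a,b}$ cause deletions during the block. By induction on the step, each vertex of $H_{a,b}$ is therefore deleted in this local run exactly when it is deleted in the true process.

The machine returns $f(u)$ for every endpoint $u$ that it received. An isolated vertex of $H_{a,b}$ receives nothing. It survives the block, so it reads $f(u)$ from its own bits. ∎

### Proof of the theorem

Let $s=\lfloor\log(S/(144T))\rfloor$, so that $s\le T$. Start with $a=0$ and follow this schedule.

> While $a\le s-2$: put $b=\lfloor(a+s)/2\rfloor$. If $H_{a,b}$ has more than $S$ edges, stop and output the empty matching. Otherwise execute the block $[a,b)$ and set $a=b$.
>
> Then execute the remaining steps one at a time, and output $M$.

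*Rounds.* Each iteration of the loop replaces $s-a$ by $\lceil(s-a)/2\rceil$. So there are at most $\lceil\log T\rceil\le T$ iterations. Afterwards $a\ge s-1$, so the number of remaining steps is at most
$$T-s+2=\log(n/S)+\log T+O(1).$$
Since $T=\log n$, Lemma 4 gives $O(\log\log n+\log(n/S))$ rounds in all.

*Expected size.* The blocks of the loop are fixed in advance, and each satisfies $2b-a\le s$. By Lemma 3 and Markov's inequality, each has more than $S$ edges in $H_{a,b}$ with probability at most $2^s/S\le1/(144T)$. So the algorithm stops early with probability at most $1/144$, and otherwise it outputs exactly $M$. Since $|M|\le\nu$ always, Lemma 2 shows that the expected size of the output is at least
$$\nu/72-\nu/144=\nu/144.$$

*Repetition.* Run the algorithm $k=\lceil144\ln(300/\varepsilon)\rceil$ times. After each run, remove all edges that touch a matched vertex. The outputs $M_1,\dots,M_k$ together form a matching $M^*$.

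Let $\nu_j$ be the maximum matching size of the graph left after $j$ runs. Any matching of that graph can be added to $M_j$, so $\nu_j\le\nu_{j-1}-|M_j|$. Therefore
$$\mathbb E[\nu_k]\le(1-1/144)^k\,\nu\le\varepsilon\nu/300 .$$
By Markov's inequality, $\nu_k\le\varepsilon\nu/3$ with probability at least $0.99$. Each edge of $M^*$ touches at most two edges of a fixed maximum matching of $G$, so $\nu\le2|M^*|+\nu_k$. Thus, with probability at least $0.99$,
$$|M^*|\ \ge\ \frac{(1-\varepsilon/3)\,\nu}{2}\ \ge\ \frac{\nu}{2+\varepsilon}.\qquad∎$$

**Remark.** A run that does not stop early also computes the vertex cover $C$, and Lemma 2 gives $\mathbb E|C|\le72\nu$. Every vertex cover has at least $\nu$ vertices. So the same algorithm finds an $O(1)$-approximate minimum vertex cover with constant probability. This was left open in [1] and first achieved in [2, 3].
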